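\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The limit cycles of generic planar systems with exponential nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider planar vector fields that are sums of $m$ exponentials with affine exponents. When the exponents are divided by $\epsilon$, the limit $\epsilon\to0$ is a piecewise constant, or tropical, system. We prove that for generic data this limit determines all closed orbits in the whole plane. They correspond one to one to explicit closed polygons, they are hyperbolic, and there are fewer than $8m$ of them. The statement is uniform: it holds whenever the logarithms of the coefficients keep a fixed distance from finitely many hyperplanes. It includes slow manifolds and folds whose flow is governed by exponentially small terms, and its proof needs no blow-up. As an application, generic Viro-type Kolmogorov systems of degree $n$ have $O(n^2)$ limit cycles. Both bounds are sharp up to a constant factor.

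\bigskip
\noindent\textbf{keywords.} singular perturbations, exponential nonlinearities, tropical dynamics, relaxation oscillations, Hilbert's sixteenth problem.
\end{abstract}

\section{Introduction}

Steep exponentials describe the current through a semiconductor junction \cite{EM} and the dependence of reaction rates on temperature. They also arise indirectly, since in logarithmic coordinates every polynomial or power-law system is a sum of exponentials. If the exponents carry a factor $\epsilon^{-1}$, the limit $\epsilon\to0$ is nonsmooth, and the terms that decide the dynamics may be exponentially small. Jelbart, Kristiansen, Szmolyan and Wechselberger \cite{JKSW} overcame these difficulties for two electronic oscillators, using Fenichel theory \cite{Fen} and blow-up \cite{KrSz,K17}, and raised the prospect of treating further systems of this kind. Their approach resolves one model at a time, and their second model already needs five successive blow-ups.

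For an arbitrary number of exponentials there is a natural candidate for the singular limit, obtained by keeping the largest term at each point. It was proposed for reaction networks by Noel, Grigoriev, Vakulenko and Radulescu \cite{NGVR}, and developed into a theory of planar tropical dynamical systems by Kristiansen and Sarantaris \cite{KS}. Such a limit is useful only if it predicts the oscillations of the smooth system, and misses none. We know of no general theorem to this effect. The regularization theory of Sotomayor and Machado \cite{SM} concerns a single switching curve. The version of Viro's gluing method due to Itenberg and Shustin \cite{IS} produces limit cycles, but does not exclude further ones.

Excluding further cycles is a form of Hilbert's sixteenth problem, for which Smale \cite{Sm} asked for a bound polynomial in the degree $n$. A finite bound for each degree has been announced in \cite{OAI}, and Lundberg \cite{Lu} has shown that it must be at least of order $n^4$. Gasull and Santana \cite{GS} asked for a bound in terms of the number of monomials. To our knowledge no such bound is available, and bounds in terms of the degree say nothing about real exponents. In this paper we solve the counting problem for generic sums of exponentials, outside a bounded neighbourhood of finitely many hyperplanes in parameter space.

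\subsection{Two classes of systems}
We study
\begin{equation}\label{sys}
\dot z=\sum_{k=1}^m e^{L_k(z)}d_k,\qquad L_k(z)=\alpha_k+\ip{\xi_k}{z},\qquad z\in\R^2,
\end{equation}
with distinct \emph{exponents} $\xi_k=(p_k,q_k)$ and nonzero \emph{directions} $d_k\in\R^2$. These are the \emph{data}, while $\alpha\in\R^m$ is the parameter. The singularly perturbed system
\begin{equation}\label{eps}
\dot z=\sum_{k=1}^m e^{L_k(z)/\epsilon}d_k
\end{equation}
becomes \eqref{sys} with parameter $\alpha/\epsilon$ after rescaling $z$ and time. We treat two classes.

\emph{Class S (separate terms).} Each $d_k$ is parallel to a coordinate axis, and both axes occur. Thus each of the two equations has its own exponentials, as in \cite{KS}. Here \emph{generic} means that $(\xi_1,\dots,\xi_m)$ avoids a proper algebraic subset of $\R^{2m}$.

\emph{Class V (vector terms).} The exponents are arbitrary; for instance, they may be all lattice points of a triangle. Here \emph{generic} means that $(d_1,\dots,d_m)$ avoids a set of measure zero.

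In class S one equation is exponentially slower than the other in most of the plane. This is the kind of degeneracy met in \cite{JKSW}.

\subsection{The singular limit}
System \eqref{sys} has the same orbits as the bounded field
\begin{equation}\label{X}
X=\sum_{k}\pi_kd_k,\qquad \pi_k=\frac{e^{L_k}}{\sum_l e^{L_l}},
\end{equation}
whose time we use from now on. The \emph{cell} $C_k$ is the convex set on which $L_k$ is largest. The boundaries of the cells form a graph $\Sigma$, with straight \emph{edges} and with \emph{vertices}. For an edge $E=C_k\cap C_l$ put
\begin{equation}\label{ab}
a=\ip{\xi_k-\xi_l}{d_k},\qquad b=\ip{\xi_k-\xi_l}{d_l}.
\end{equation}
The edge is \emph{crossing} if $ab>0$, \emph{attracting} if $a<0<b$, and \emph{repelling} if $b<0<a$. Edges of the last two kinds are \emph{sliding}.

Sliding edges are oriented as follows. If $d_k$ and $d_l$ are not parallel, we use their convex combination tangent to $E$, as in Filippov's convention \cite{Fil}. Otherwise we are in class S, and the terms $k,l$ belong to the same equation and have opposite signs. We then call $E$ a \emph{nullcline edge}, and orient it at each point by the sign of the largest term of the other equation. Points where this orientation reverses are \emph{equilibria}.

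A \emph{tropical orbit} is built by three rules.
\begin{enumerate}
\item[(T1)] A \emph{flight} moves with velocity $d_k$ in $C_k$ and passes through crossing edges. It ends if it hits a vertex or \emph{lands} on an attracting edge.
\item[(T2)] On an attracting edge the orbit slides according to the orientation. It ends if it reaches an equilibrium.
\item[(T3)] If it slides along $E$ into a vertex $V$, we call $(E,V)$ an \emph{arrival}. The orbit continues through the \emph{exit} of $(E,V)$, if there is one. The exit is an attracting edge or a flight starting at $V$, and is defined in Section~\ref{exits}.
\end{enumerate}
A \emph{tropical cycle} is a periodic tropical orbit, of the system or of its time reversal, none of whose flights crosses an edge twice in one period. It is an \emph{attracting} or a \emph{repelling sliding cycle}, or else a closed flight, which we call a \emph{crossing cycle}. The return map of a crossing cycle is affine, with slope
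\begin{equation}\label{mu}
\mu=\prod\frac{\ip{\nu}{d_{\rm out}}}{\ip{\nu}{d_{\rm in}}}.
\end{equation}
The product runs over the edges crossed, $\nu$ is a normal to the edge, and $d_{\rm in}$, $d_{\rm out}$ are the directions before and after it.

\subsection{Main results}

\begin{theorem}\label{main}
Fix generic data of class S or class V. There are finitely many nonzero linear forms $\ell_1,\dots,\ell_N$ on $\R^m$ and a constant $K$ such that the following holds whenever
\[
D:=\min_i|\ell_i(\alpha)|\ge K.
\]
\begin{enumerate}
\item[(i)] The closed orbits of \eqref{sys} in $\R^2$ are in bijection with the tropical cycles. Each is within Hausdorff distance $K$ of its tropical cycle.
\item[(ii)] Every closed orbit is a hyperbolic limit cycle. Its multiplier is at most $e^{-D/K}$ for an attracting sliding cycle, and at least $e^{D/K}$ for a repelling one. For a crossing cycle $\mu\ne1$, and the multiplier tends to $\mu$ uniformly as $D\to\infty$.
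\item[(iii)] There are fewer than $8m$ closed orbits.
\end{enumerate}
\end{theorem}

The forms are listed in Section~\ref{position}. Tropical cycles scale linearly with $\alpha$, so the theorem immediately settles the singular limit.

\begin{cor}\label{coreps}
Fix generic data and $\alpha$ with $D>0$. For all $0<\epsilon\le D/K$, the closed orbits of \eqref{eps} in $\R^2$ are hyperbolic, correspond one to one to the tropical cycles, and lie within Hausdorff distance $K\epsilon$ of them.
\end{cor}

For polynomial systems we obtain the following answer to Smale's question in the Viro limit.

\begin{cor}\label{corpoly}
For almost all real $a_{ij},b_{ij}$, all weights $(\omega_{ij})$ outside a finite union of hyperplanes, and all sufficiently large $t$, the system of degree $n$
\[
\dot x=x\sum_{i+j<n}a_{ij}t^{\omega_{ij}}x^iy^j,\qquad
\dot y=y\sum_{i+j<n}b_{ij}t^{\omega_{ij}}x^iy^j
\]
has fewer than $16n(n+1)$ closed orbits in the plane, all of them hyperbolic.
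\end{cor}

Indeed, the axes are invariant. In each of the four open quadrants, logarithmic coordinates give a system of class V with $m=n(n+1)/2$ and $\alpha=\omega\log t$.

\begin{proposition}\label{sharp}
In both classes there are generic data, and parameters with arbitrarily large $D$, for which \eqref{sys} has at least $\lfloor m/4\rfloor$ limit cycles. In Corollary~\ref{corpoly} the number of limit cycles can be at least $cn^2$ for all large $n$, with an absolute constant $c>0$.
\end{proposition}

\begin{remark}
A neighbourhood of the hyperplanes has to be removed. Lundberg's fields \cite{Lu} have degree at most $12s$ and at least $s^4$ hyperbolic limit cycles. Translate these cycles into the positive quadrant, pass to logarithmic coordinates and perturb the directions. This gives generic data of class V with $m=O(s^2)$, and a parameter for which the number of limit cycles is at least of order $m^2$.
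\end{remark}

\subsection{Overview}
Section~\ref{limit} is about the singular limit alone. In Section~\ref{proof} we state three lemmas on the smooth flow and deduce Theorem~\ref{main} from them. The first two are proved in Section~\ref{away}. The third, on the passage through a vertex, is proved in Section~\ref{vertex}. All their error bounds are independent of $\alpha$, and this is what gives a statement on the whole plane. Proposition~\ref{sharp} is proved in Section~\ref{example}, and Section~\ref{outlook} describes what remains open.

\section{Analysis of the singular limit}\label{limit}

We write $c,C$ for positive constants that depend only on the data and may change from line to line. The ball of radius $\rho$ about $V$ is $B_\rho(V)$.

\subsection{General position}\label{position}
We assume that
\begin{equation}\label{G}
\ip{\xi_k-\xi_l}{d_k}\ne0\qquad\text{for all }k\ne l.
\end{equation}
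In class S we also assume that the $p_k$ are distinct, that the $q_k$ are distinct, and that no two of the lines $\{L_k=L_l\}$ are parallel. In class V we assume that no two directions are parallel. Further generic conditions are imposed in the proofs of Lemmas~\ref{connections} and~\ref{enclosing}.

A \emph{triple point} is a solution of $L_j=L_k=L_l$, where $\xi_j,\xi_k,\xi_l$ are not collinear. In class S, a \emph{mixed point} is a solution of $L_k=L_l$, $L_{k'}=L_{l'}$, where $k,l$ belong to the first equation and $k',l'$ to the second. Both kinds are called \emph{special points}. They depend linearly on $\alpha$. Vertices are triple points, and equilibria are mixed points.

Given a starting point and indices $k_0,\dots,k_s$ such that the pairs $\{k_{i-1},k_i\}$ are distinct, we form a \emph{polygon}. It moves parallel to $d_{k_0}$ to the line $L_{k_0}=L_{k_1}$, then parallel to $d_{k_1}$ to the line $L_{k_1}=L_{k_2}$, and so on, and finishes with a line parallel to $d_{k_s}$. The forms in Theorem~\ref{main} are the nonzero ones among the following.
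\begin{enumerate}
\item[(F1)] The values $(L_k-L_l)(z)$, where $z$ is a special point, $k$ is not one of its indices, and $l\ne k$.
\item[(F2)] The constant value of $L_j-L_k$ on the line $L_k=L_l$, where $\xi_j,\xi_k,\xi_l$ are three collinear exponents.
\item[(F3)] The \emph{offset}, that is, the signed distance from a special point to the last line of a polygon starting at a triple point.
\item[(F4)] The constant term $\ell(\alpha)$ of the map $h\mapsto\mu h+\ell(\alpha)$ that a cyclic sequence of indices induces in this way on one of its lines. Here $h$ is a linear function of $z$ that is not constant on the line.
\end{enumerate}
The forms (F1) and (F2) are never zero, since they contain $\alpha_k$, respectively $\alpha_j$, with coefficient one. From now on $D>0$.

\begin{lemma}\label{sep}
\begin{enumerate}
\item[(i)] Distinct special points are at least $cD$ apart. Exactly three cells meet at a vertex $V$, and in $B_{cD}(V)$ all other $L_j$ are at least $cD$ below the maximum. In class S, consider the equation to which at most one of the three cells belongs. In this ball, one of its $L_j$ exceeds its others by $cD$.
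\item[(ii)] At a point of an edge $C_k\cap C_l$ at distance at least $\rho$ from its endpoints, $L_k-L_j\ge c\min(\rho,D)$ for all $j\ne k,l$.
\item[(iii)] Consider a point of a nullcline edge at distance at least $\rho$ from the equilibria. There the largest $L_j$ of the other equation exceeds all those of opposite sign in that equation by $c\min(\rho,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from (F1). In (ii), the function $L_k-L_j$ is affine and nonnegative on the edge. Either it has nonzero slope, or it is a constant given by (F2).

For (iii), let $g$ be the largest $L_j$ among the positive terms of the other equation, minus the largest among its negative terms. Along the edge $g$ is piecewise affine with nonzero slopes, and its zeros are the equilibria. Its breakpoints are mixed points. By (F1), $|g|\ge D$ at these and at the endpoints of the edge. The claim follows on each affine piece.
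\end{proof}

\begin{lemma}\label{connections}
For generic data the following hold.
\begin{enumerate}
\item[(i)] Let $t\le cD$. Suppose that a flight, crossing no edge twice, starts within distance $t$ of a vertex $V$ and comes within distance $t$ of a vertex or equilibrium $z$. Then $z=V$, and up to that time the flight lies in $B_{Ct}(V)$.
\item[(ii)] Suppose that a flight returns to a crossing edge without crossing another edge twice. Then its return map satisfies $\mu\ne1$ or $|\ell(\alpha)|\ge D$.
\item[(iii)] Every crossing cycle has $\mu\ne1$ and keeps distance $cD$ from the vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (i). As long as the flight crosses only edges issuing from $V$, condition \eqref{G} shows that the crossings take place within $Ct$ of $V$. Discard the part before the last of these initial crossings. If the rest crosses no edge and $z=V$, we are done. Otherwise the rest has length at least $cD-Ct$, and its first edge, if any, does not issue from $V$.

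Replace the rest by the polygon with the same indices that starts at $V$. Its corners move by at most $Ct$, so its offset from $z$ is at most $Ct$. If the offset is a nonzero form, then $D\le Ct$, a contradiction. We show that it is nonzero, and prove (ii) along the way.

\emph{Class S.} Edges between parallel directions do not bend the polygon, and we ignore them. By symmetry we may assume that the first segment is horizontal.

If there is no corner, then $z\ne V$, and the offset is the difference of the second coordinates of $z$ and $V$. By Cramer's rule, such a coordinate involves exactly the $\alpha_k$ whose indices define the point. These index sets differ, so the offset is nonzero.

Otherwise, let the first corner lie on $L_k=L_l$. The first line has left the neighbourhood of $V$ before this corner, so $k$ and $l$ are not both indices of $V$. The first coordinate of the corner differs from that of $V$ by
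\[
-\frac{(L_k-L_l)(V)}{p_k-p_l}.
\]
The numerator contains $\alpha_k$ or $\alpha_l$ with coefficient $\pm1$. As a function of the exponents, the expression therefore has a pole along $p_k=p_l$. The later corners belong to other pairs of indices. At a generic point of this hypersurface they act by affine maps with finite coefficients and nonzero slopes, and the coordinates of $V$ and $z$ are finite there. Hence the offset has a pole too, and it is a nonzero form for generic exponents.

In (ii), $|\mu|$ is a nonempty product of factors $|(q_k-q_l)/(p_k-p_l)|^{\pm1}$ over distinct pairs. So $\mu\ne1$ for generic exponents.

\emph{Class V.} The offsets, $\ell$ and $\mu-1$ are algebraic functions of the directions. We require of the directions that none of these finitely many functions becomes zero, or the zero form, unless it vanishes for all directions.

Rotate all directions by an angle $\theta$, as in the theory of rotated fields \cite{Duff}. On a segment $z_{i+1}=z_i+t_id_{k_i}$, measure transverse displacements by $\det(d_{k_i},\cdot)$. To first order the rotation adds $t_i|d_{k_i}|^2\theta$ to the displacement. Each crossing edge multiplies the displacement by the positive factor in \eqref{mu}. The final displacement therefore has $\theta$-derivative $\sum w_it_i$ with $c\le w_i\le C$.

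In (i) we have $t_i\ge-Ct$ and $\sum t_i\ge cD-Ct$. The derivative is positive if $t/D$ is small enough, so the offset does not vanish identically. In (ii) all $t_i$ are positive, so the return map is not the identity for all directions. This proves (i) and (ii) in both classes.

Finally, a crossing cycle is a fixed point of its return map, so $\mu\ne1$ by (ii). If it came within a small multiple of $D$ of a vertex $V$, then by (i) it would lie in a ball where $\Sigma$ consists of three rays. Its dilates about $V$ would be closed flights too, forcing $\mu=1$.
\end{proof}

\subsection{The exit from a vertex}\label{exits}
In class V we call a vertex \emph{enclosing} if a positive combination of its three directions vanishes. All other vertices, in either class, are \emph{regular}.

At a regular vertex $V$ we choose linear coordinates $(u,v)$ centred at $V$. In class V, we take $v$ increasing along all three directions and nonconstant on the three edges. In class S, we take for $\pm v$ the variable whose equation is singled out in Lemma~\ref{sep}(i), with the sign that makes its largest term positive. In both cases,
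\begin{equation}\label{mono}
\dot v>0\ \text{ on }B_\rho(V),\ \text{ for every fixed $\rho$ and all large $D$},
\end{equation}
and the sliding edges at $V$ are oriented upwards.

\begin{lemma}\label{regular}
Let $(E,V)$ be an arrival at a regular vertex. Then no repelling edge is oriented away from $V$. Moreover, exactly one object of the following two kinds exists: an attracting edge oriented away from $V$, or a cell $C_k$ that contains the ray $V+td_k$ for small $t>0$.
\end{lemma}

We define the exit to be this edge, or the flight along this ray.

\begin{proof}
Number the three cells so that $\partial_uL_1<\partial_uL_2<\partial_uL_3$. Let $\beta_k\in[-\infty,\infty]$ be the slope $du/dv$ of $d_k$, and write the line $L_k=L_l$ as $u=c_{kl}v$. For $k<l$, cell $k$ lies to the left of cell $l$. Their common edge is attracting if $\beta_k>c_{kl}>\beta_l$, and repelling if both inequalities are reversed. Also, $c_{13}$ lies strictly between $c_{12}$ and $c_{23}$.

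Suppose that $c_{12}<c_{23}$. Then cell $2$ lies above $V$, and $E$ is the edge $13$. Hence $\beta_1>c_{13}>c_{12}$ and $\beta_3<c_{13}<c_{23}$. So neither upper edge is repelling, and cells $1$ and $3$ do not contain their rays. If $\beta_2<c_{12}$, the edge $12$ is attracting. If $\beta_2>c_{23}$, the edge $23$ is attracting. In the remaining case cell $2$ contains its ray.

Suppose that $c_{12}>c_{23}$. Then cell $2$ lies below $V$, and $13$ is the only upper edge. By symmetry let $E$ be the edge $12$, so that $\beta_1>c_{12}>c_{13}$. If $\beta_3<c_{13}$, the upper edge is attracting. Otherwise it is crossing, and cell $3$ contains its ray.
\end{proof}

At an enclosing vertex, let $X_0$ be the field \eqref{X} formed from its three terms alone, and extend its three cells and edges to infinity. Up to translation, $X_0$ does not depend on $\alpha$. Write $\sum\lambda_kd_k=0$ with $\lambda_k>0$ and $\sum\lambda_k=1$, and put $\tau=\sum\lambda_k\ip{\xi_k}{d_k}$. This rational function of the directions does not vanish identically, as one sees by taking $d_k=\xi_k-\frac13\sum_l\xi_l$. We assume that $\tau\ne0$. The three equations $\ip{\xi_k+w}{d_k}=\tau$ have a solution $w$, and we obtain the classical Dulac function of Lotka--Volterra systems \cite{Hof}:
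\begin{equation}\label{dulac}
\dv\Big(e^{\ip wz}\sum e^{L_k}d_k\Big)=\tau e^{\ip wz}\sum e^{L_k}\ne0.
\end{equation}

\begin{lemma}\label{enclosing}
For generic directions, let $(E,V)$ be an arrival at an enclosing vertex. Then $X_0$ has exactly one orbit $\Gamma_0$ that tends to infinity in backward time within a bounded distance of $E$. In forward time $\Gamma_0$ tends to a hyperbolic sink, or to infinity along an attracting edge oriented away from $V$, or to infinity inside a cell that contains its ray.
\end{lemma}

In the first case there is no exit. In the other two, the exit is this edge or the flight along this ray.

\begin{proof}
The map $z\mapsto(\pi_1,\pi_2,\pi_3)$ is a diffeomorphism onto an open triangle. It takes $X_0$ to the replicator system (compare \cite{Zee})
\[
\dot\pi_k=\pi_k\Big\langle\xi_k-\sum\pi_l\xi_l,\ \sum\pi_ld_l\Big\rangle,
\]
which is polynomial on the closed triangle. All its equilibria are hyperbolic:
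\begin{itemize}
\item The corner $k$ has eigenvalues $\ip{\xi_l-\xi_k}{d_k}$, $l\ne k$. It is a sink exactly when $C_k$ contains its ray.
\item An open side carries an equilibrium exactly when the corresponding edge is sliding. The eigenvalue along the side is negative for an attracting edge and positive for a repelling one. The other eigenvalue is positive if the edge is oriented towards $V$, and negative otherwise.
\item The only interior equilibrium is $\pi=\lambda$. It has nonzero determinant and trace $\tau$.
\end{itemize}
Thus $E$ corresponds to a saddle on a side, and $\Gamma_0$ is its unstable separatrix.

We claim that for almost all directions no orbit in the open triangle connects two saddles. Rotate all directions by $\theta$, and call the resulting field on the triangle $Y_\theta$. Then $\det(Y_\theta,\partial_\theta Y_\theta)$ has a fixed strict sign at all regular interior points. The derivative in $\theta$ of the splitting of a connection between hyperbolic saddles is a nonzero multiple of the Melnikov integral \cite{Per}
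\[
\int_{-\infty}^{\infty}e^{-\int_0^t\dv Y_\theta}\det(Y_\theta,\partial_\theta Y_\theta)\,dt,
\]
so it is nonzero. Connections therefore occur for only countably many $\theta$, and Fubini's theorem proves the claim.

By \eqref{dulac} there are no closed orbits. A cycle of saddle connections would have to be the whole boundary. This is impossible, because both orbits on the side of $E$ tend to the saddle. By the Poincar\'e--Bendixson theorem $\Gamma_0$ tends to an equilibrium, and by the claim this is a sink.
\end{proof}

\subsection{The number of tropical cycles}
The graph $\Sigma$ is dual to a triangulation whose vertices are among the $\xi_k$. So it has fewer than $3m$ edges, and the number $N_0$ of its vertices is less than $2m$.

\begin{lemma}\label{count}
There are at most $4N_0<8m$ tropical cycles.
\end{lemma}

\begin{proof}
A sliding cycle is determined by any one of its arrivals, in the appropriate direction of time. Hence there are at most $3N_0$ sliding cycles.

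Since $\mu\ne1$, a crossing cycle is determined by its sequence of edges. Distinct crossing cycles are disjoint simple closed curves. For such a cycle $\Gamma$, let $A$ be the region inside $\Gamma$ and outside all crossing cycles enclosed by $\Gamma$. These regions are disjoint, so it suffices to show that $A$ contains a vertex.

Suppose not. Sliding edges do not meet crossing cycles, so none of them meets $A$. Follow an edge crossed by $\Gamma$ into $A$. It cannot end there or cross $\Gamma$ again, so it reaches another crossing cycle $\Gamma'$. The flights starting on this segment stay in the closure of $A$ and never meet a vertex or a sliding edge. By connectedness they all cross the same sequence of edges. Hence $\Gamma'=\Gamma$, a contradiction.
\end{proof}

\section{The smooth flow}\label{proof}

\subsection{Cores, tubes and vertices}
We choose a large number $r$ and then a much larger number $R$. Further radii are chosen below, and $D$ is taken large last. The \emph{core} of a cell consists of its points at distance at least $r$ from $\Sigma$. The \emph{tube} $T_E$ of an edge consists of the points within distance $r$ of its line whose orthogonal projection lies on $E$, at distance at least $R$ from the endpoints. It is convex, and its two long sides lie in cores. Every point at distance at least $R+r$ from the vertices lies in a core or in a tube. Put $\eta=e^{Cr-cR}$, which is as small as we wish.

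\begin{lemma}\label{tubes}
\begin{enumerate}
\item[(i)] If $E$ is crossing, then in $T_E$ the field $X$ is transverse to the lines parallel to $E$, with transverse speed at least $c$.
\item[(ii)] If $E$ is attracting, then $X$ points into $T_E$ along both long sides, and $\dv X\le-c_r<0$ in $T_E$.
\item[(iii)] Consider a stretch of a sliding edge at distance at least $R$ from the equilibria. There is a linear function that increases along the orientation of the stretch, and has positive derivative along $X$ in the corresponding part of $T_E$.
\end{enumerate}
\end{lemma}

In particular, by Bendixson's criterion, the tube of a sliding edge contains no closed orbit.

\begin{lemma}\label{flights}
For every $\delta\ge0$ there are $\rho_\delta$ and $C_\delta$ with the following property. Let $z$ lie in the core of a cell, and let $\tilde z$ lie in the same cell, with $|z-\tilde z|\le\delta$. Follow the orbit of $z$ and the flight from $\tilde z$ through at most $3m$ edges, for as long as one of them keeps distance $\rho_\delta$ from the vertices.

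Then they cross the same edges and stay within $C_\delta$ of each other. If the flight lands, the orbit enters the tube of that edge within $C_\delta$ of the landing point. Between two core points of the orbit,
\begin{equation}\label{divflight}
\int\dv X\,dt=\sum\log\frac{\ip{\nu}{d_{\rm out}}}{\ip{\nu}{d_{\rm in}}}+O(e^{-cr}+r\eta),
\end{equation}
where the sum runs over the edges crossed.
\end{lemma}

We take $r$ and $R$ so large that the error in \eqref{divflight} is less than half of the smallest nonzero value of $|\log\mu|$, over all cyclic sequences of distinct crossing edges. From now on, constants may depend on the radii already chosen, but never on $\alpha$.

\begin{lemma}\label{passage}
There are $C_*$ and $\rho_*$ such that the following holds at every vertex $V$, for every $\rho\ge\rho_*$ and all sufficiently large $D$.
\begin{enumerate}
\item[(i)] No closed orbit lies in $B_\rho(V)$.
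\item[(ii)] Let $(E,V)$ be an arrival, and consider an orbit starting in $T_E$ at a distance between $\rho$ and $2\rho$ from $V$. If there is no exit, the orbit is not closed. Otherwise it follows $E$ and then the exit within distance $C_*$. It reaches a point at distance $\rho$ from $V$ in the tube of the exit edge, or in the core of the cell containing the exit ray. Up to that point, $\int\dv X\,dt\le C(\rho)$.
\end{enumerate}
\end{lemma}

\subsection{The transition between two arrivals}
Fix $\rho$ much larger than $C_*$, $\rho_*$ and the radius $\rho_\delta$ for $\delta=2C_*$. For each arrival $(E,V)$, let $S(E,V)$ be a cross-section of $T_E$ at distance about $3\rho/2$ from $V$. We take it on a level line of the function in Lemma~\ref{tubes}(iii), so it is transverse to $X$. A \emph{step} is a piece of tropical orbit from one arrival to the next, whose flight, if it has one, crosses no edge twice.

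\begin{lemma}\label{step}
Let $D$ be sufficiently large.
\begin{enumerate}
\item[(i)] Suppose that a step leads from $(E,V)$ to $(E',V')$. Then every orbit through $S(E,V)$ follows it within distance $O(1)$ and reaches $S(E',V')$. Along the way $\int\dv X\,dt\le-cD$.
\item[(ii)] If a closed orbit meets $S(E,V)$, then there is a step starting at $(E,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{passage} the orbit leaves along the exit. Suppose first that the exit is a flight. Until it crosses an edge for the second time, Lemma~\ref{connections}(i) applies. So, once the flight has left $B_\rho(V)$, it keeps distance $\rho$ from all vertices, and it can land only at distance at least $cD$ from all vertices and equilibria. By Lemma~\ref{flights} the orbit follows it, and the divergence integral is bounded.

In a step, the orbit next slides along $E'$ to $S(E',V')$, by Lemma~\ref{tubes}. This also holds when the exit is the edge $E'$ itself. In either case the slide has length at least $cD-O(1)$. Since $|X|$ is bounded, it contributes at most $-cD+O(1)$ to the divergence integral. This proves (i).

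For (ii), an exit exists by Lemma~\ref{passage}. A closed orbit meets a connected transversal at most once, and the part of a crossing edge inside its tube is such a transversal. If the flight crossed an edge twice, the orbit would therefore close up before returning to $S(E,V)$, which is impossible. The flight cannot escape to infinity either. So the tropical orbit reaches an attracting edge.

Suppose that it then slides to infinity or to an equilibrium. The orientation is reversed beyond an equilibrium, so Lemma~\ref{tubes}(iii) confines the orbit to the tube. But the tube contains no closed orbit. Hence the slide ends at a vertex.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We say that a closed orbit \emph{slides} if it meets the tube of a sliding edge at distance at least $2\rho$ from all vertices.

\emph{Sliding cycles give closed orbits.} Let $\Gamma$ be an attracting sliding cycle, and let $(E,V)$ be one of its arrivals. Composing the transitions of Lemma~\ref{step}(i) gives a map of the interval $S(E,V)$ into itself. It is the first return map, since an arrival occurs only once in a period of $\Gamma$. At every fixed point its derivative is at most $e^{-cD}$. Hence it has exactly one fixed point, and the corresponding closed orbit is within $O(1)$ of $\Gamma$. Repelling sliding cycles are treated by reversing time.

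\emph{Every sliding closed orbit is obtained in this way.} Reversing time if necessary, let $\gamma$ meet the tube of an attracting edge $E$ at distance at least $2\rho$ from the vertices. It must leave the tube, and can do so only near an endpoint $V$. By Lemma~\ref{tubes}(iii), $E$ is oriented towards $V$ there, and $\gamma$ crosses $S(E,V)$. Lemma~\ref{step} now gives an infinite sequence of steps, all followed by $\gamma$. There are finitely many arrivals, so the sequence is eventually periodic. Thus $\gamma$ is the closed orbit attached to an attracting sliding cycle.

\emph{Crossing cycles give closed orbits.} Let $\Gamma$ be a crossing cycle, and let $h_*$ be the fixed point of its return map on one of its edges. By Lemmas~\ref{connections}(iii) and~\ref{flights}, for every fixed $\Lambda$ and all large $D$, the return map of $X$ is defined on $|h-h_*|\le\Lambda$ and satisfies
\[
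\Pi(h)-h=(\mu-1)(h-h_*)+O(1).
\]
The error is independent of $\Lambda$. So for large $\Lambda$ there is a fixed point, and all fixed points are within $O(1)$ of $h_*$. By \eqref{divflight} they are all hyperbolic with the same stability, so there is only one. Since $r$ and $R$ can be taken arbitrarily large, its multiplier tends to $\mu$ as $D\to\infty$.

\emph{Every other closed orbit is obtained in this way.} Let $\gamma$ be a closed orbit that does not slide. Fix a large $\rho_1>2\rho+r$. We claim that for large $D$ the orbit avoids the balls $B_{\rho_1}(V)$.

Suppose that it meets one of them, and fix $\rho_2\gg\rho_1$. By Lemma~\ref{passage}(i), $\gamma$ is not contained in $B_{\rho_2}(V)$. So it has an arc from $\partial B_{\rho_1}(V)$ to some $\partial B_{\rho_1}(V')$ that lies outside all these balls and leaves $B_{\rho_2}(V)$. This arc lies in cores and in tubes of crossing edges, and it crosses no edge twice. After shortening it by $O(1)$ at its ends, Lemma~\ref{flights} gives a flight within $O(1)$ of it that crosses the same edges. This contradicts Lemma~\ref{connections}(i) with $t=\rho_1+O(1)$, and proves the claim.

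Hence all of $\gamma$ is followed by a flight, which crosses the same edges and returns within $O(1)$ of its starting point. By Lemma~\ref{connections}(ii), the return map of this flight has $\mu\ne1$. Its fixed point gives a closed polygon within $O(1)$ of $\gamma$, with a bound independent of $\rho_1$. If $\rho_1$ is large enough, this polygon crosses the same edges as $\gamma$. It is therefore a crossing cycle, and $\gamma$ is the closed orbit attached to it.

Finally, a sliding cycle is determined by any one of its slides, and a crossing cycle by its sequence of edges. Both can be read off from the closed orbit, so the correspondence is injective. This proves (i) and (ii), and (iii) follows from Lemma~\ref{count}. \qed

\section{Away from the vertices: Proof of Lemmas~\ref{tubes} and~\ref{flights}}\label{away}

\subsection{The flow in a tube}
Let $E=C_k\cap C_l$, $s=L_k-L_l$ and $\pi=(1+e^{-s})^{-1}$. By Lemma~\ref{sep}(ii),
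\[
X=\pi d_k+(1-\pi)d_l+O(\eta)
\]
in the $C^1$ norm on $T_E$. With $a,b$ as in \eqref{ab}, this gives
\begin{equation}\label{tubeeq}
\dot s=\pi a+(1-\pi)b+O(\eta),\qquad \dv X=\pi(1-\pi)(a-b)+O(\eta).
\end{equation}
On the long sides, $\pi$ is within $e^{-cr}$ of $0$ or $1$. Throughout the tube, $\pi(1-\pi)\ge e^{-Cr}$. This proves (i) and (ii) of Lemma~\ref{tubes}.

For (iii), if $d_k$ and $d_l$ are not parallel, take a linear function that increases along both. On a nullcline edge take the variable of the other equation, with the appropriate sign, and apply Lemma~\ref{sep}(iii). \qed

\subsection{The flow along a flight}
In the core of $C_k$, both $X-d_k$ and $\dv X$ are $O(\sum_{l\ne k}e^{L_l-L_k})$. Each difference $L_k-L_l$ is at least $cr$ there. By \eqref{G} it is monotone along the orbit, at a rate bounded away from zero. Therefore
\begin{equation}\label{core}
\int\big(|X-d_k|+|\dv X|\big)\,dt=O(e^{-cr})
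\end{equation}
over any passage through a core, however long.

The orbit thus stays close to a line parallel to $d_k$. Away from the vertices, it can leave the core only into the tube of an edge at which $d_k$ points out of $C_k$. Such an edge is crossing or attracting. By \eqref{G}, two lines parallel to $d_k$ at distance $\delta$ meet the line of the edge at distance $O(\delta)$. So the flight leaves the convex cell through the same edge, within $O(\delta+r)$ of the orbit.

A crossing tube is traversed in time $O(r)$. In \eqref{tubeeq}, the main term of $\dv X$ is the $s$-derivative of the main term of $\dot s$. Hence the tube contributes
\[
\log\frac{\ip{\nu}{d_{\rm out}}}{\ip{\nu}{d_{\rm in}}}+O(e^{-cr}+r\eta)
\]
to the divergence integral. Lemma~\ref{flights} follows by induction on the number of edges crossed. \qed

\section{The passage through a vertex: Proof of Lemma~\ref{passage}}\label{vertex}

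At a regular vertex, statement (i) follows from \eqref{mono}. At an enclosing vertex it follows from \eqref{dulac}, because on a fixed ball the other terms are negligible in the $C^1$ norm when $D$ is large. It remains to prove (ii).

For the path of the orbit, it suffices to show that within a bounded distance of $V$ it enters the tube of the exit edge, or the core of the cell containing the exit ray. From there it follows the exit by Lemma~\ref{tubes} or by \eqref{core}. In the second case it remains in the core, since its distances to the two edges at $V$ increase.

\subsection{Enclosing vertices}
Fix a cross-section of $T_E$ at distance about $2R$ from $V$. Consider a sequence of systems with $D\to\infty$, and orbits that start in $T_E$ at distances from $V$ tending to infinity and slide to this section. On bounded sets, $X\to X_0$ in $C^1$. So any limit of the points where they cross the section has a backward $X_0$-orbit that stays in the tube. By Lemma~\ref{enclosing}, the limit is the point of $\Gamma_0$.

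Consequently, for large $\rho_*$ and $D$, the orbit closely follows any prescribed compact arc of $\Gamma_0$. If there is no exit, we let the arc end in a small trapping disc around the sink, on which the divergence is negative. The orbit is then not closed. Otherwise we let the arc end inside the tube or core of the exit. The whole passage takes time at most $C(\rho)$, which bounds the divergence integral.

\subsection{Regular vertices: the path}
We use the notation from the proof of Lemma~\ref{regular}. By Lemma~\ref{tubes}, the orbit first slides to within $2R$ of $V$. Fix $H\gg R$ so large that Lemma~\ref{flights} with $\delta=0$ applies near $V$ at heights $v\ge H$.

For $|v|\le H$ and suitable $C$, the regions $u\le-CH$ and $u\ge CH$ lie, near $V$, in the cores of cells $1$ and $3$. In the first region $du/dv$ is bounded below, unless $\beta_1=-\infty$. In the second it is bounded above, unless $\beta_3=+\infty$. If the orbit enters one of these regions in the exceptional case, then that cell contains its ray. This ray is the exit, and we are done.

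Otherwise, by \eqref{mono}, the orbit reaches $v=H$ with $u=O(H)$. By Lemma~\ref{regular}, no edge above $V$ is repelling. So the orbit is now in the tube of the exit edge, or it reaches a core in bounded time. In the latter case, consider the flight from that core point. Along it $v$ does not decrease, and near $V$ it crosses at most two edges. Within $O(H)$ of $V$, it either lands on an attracting edge above $V$ or enters a cell that contains its ray. By Lemma~\ref{regular} this is the exit, and by Lemma~\ref{flights} the orbit does the same.

\subsection{Regular vertices: the divergence}
The arc under consideration lies in $B_{3\rho}(V)$. Constants may now depend on $\rho$. If the three directions at $V$ are not all parallel, then $\dot v\ge c$ on this ball. The passage takes bounded time, and we are done.

Suppose that they are parallel. Then we are in class S, and the passage can be exponentially slow. Let $L_0$ denote the largest exponent function in the equation for $v$, and put $G=(L_1-L_0)(V)\ge D$. Orbits satisfy $du/dv=F(u,v)$, where
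\[
F=\sum_{k=1}^3s_kf_k+o(\Phi),\qquad f_k=e^{L_k-L_0},\qquad \Phi=f_1+f_2+f_3.
\]
Here the $s_k$ are nonzero constants, and the error estimate holds for $F$ and its first derivatives as $D\to\infty$. On the ball, $\Phi$ is comparable to $e^G$ and $\dot v$ is comparable to $e^{-G}$. Since $X=\dot v\cdot(F,1)$, along any arc in the ball we have
\begin{equation}\label{Fu}
\int\dv X\,dt=\int F_u\,dv+O(1).
\end{equation}
As $E$ is attracting, the signs of $(s_1,s_2,s_3)$ are $(+,+,-)$, $(+,-,-)$, $(+,-,+)$ or $(-,+,-)$.

In the first two cases, put $\sigma_k=\partial_u(L_k-L_0)$. Choose $\sigma$ strictly between the $\sigma_k$ of the positive terms and those of the negative terms. Then
\[
F_u-\sigma F=\sum s_k(\sigma_k-\sigma)f_k+o(\Phi)<0.
\]
Therefore $\int F_u\,dv\le\sigma\int du=O(1)$.

The last two cases describe a fold of the nullcline, and they are exchanged by $u\mapsto-u$. Such a passage is usually studied by blow-up \cite{KrSz}; here a differential inequality suffices. Consider $(+,-,+)$. Then $E$ is the edge $12$, and cell $2$ lies below $V$. Let $\theta_k$ be the derivative of $L_k-L_0$ along the vector $(c_{13},1)$. Then $\theta_1=\theta_3>\theta_2$. For $\theta$ strictly between these values,
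\[
F_v+c_{13}F_u-\theta F=\sum s_k(\theta_k-\theta)f_k+o(\Phi)\ge c\Phi.
\]
Along the orbit, put $y=F-c_{13}$ and $A(v)=\int_{v_0}^v(F_u+\theta)\,dv$, where $v_0$ is the initial height. Since $\Phi$ is large,
\[
\frac{dy}{dv}=F_uy+F_v+c_{13}F_u\ge A'y+\theta c_{13}+c\Phi\ge A'y+\tfrac c2\Phi .
\]
Also $|A'|\le C\Phi$, and so $(ye^{-A})'\ge c|A'|e^{-A}$. Let $v_1$ be the final height, and let $A_{\min}$ be the minimum of $A$ on $[v_0,v_1]$. Integrating, and using $|y|\le Ce^G$, we find
\begin{equation}\label{fold}
Ce^Ge^{-A(v_1)}\ge y(v_1)e^{-A(v_1)}\ge-Ce^G+c\big(e^{-A_{\min}}-1\big).
\end{equation}

For $v_0\le v\le v_0+1$ the orbit is still in $T_E$, and it spends time at least $ce^G$ there. Lemma~\ref{tubes}(ii) and \eqref{Fu} give $A_{\min}\le-ce^G+O(1)$. For large $D$, the term $ce^{-A_{\min}}$ therefore dominates the right side of \eqref{fold}. Hence
\[
A(v_1)\le A_{\min}+G+O(1)<0.
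\]
By \eqref{Fu}, the divergence integral is again bounded above. \qed

\section{Systems with many limit cycles: Proof of Proposition~\ref{sharp}}\label{example}

Write $z=(u,v)$, and consider the four terms
\[
\begin{aligned}
L_1&=u+2v+1,& d_1&=(-1,0),&\qquad L_2&=-2u,& d_2&=(0,-1),\\
L_3&=-2v,& d_3&=(1,0),& L_4&=4u+v-1,& d_4&=(0,1).
\end{aligned}
\]
On the boundary of the square $[-1,1]^2$, they are largest on the top, left, bottom and right side, respectively. At each corner only the two adjacent terms are largest. So this boundary is a crossing cycle that avoids the vertices, with
\[
\mu=\tfrac23\cdot1\cdot\tfrac34\cdot3=\tfrac32.
\]

We glue copies of it by a convex function, as in Viro's method \cite{IS}. For $A$ in a finite subset of $9\mathbb Z^2$ and large $\Lambda$, take the terms
\[
L_{k,A}(z)=L_k(z-\Lambda A)+\ip Az-\tfrac12\Lambda|A|^2,
\]
with directions $d_k$. On the square centred at $\Lambda A$, the terms of copy $A$ differ from the original ones by a translation and a common affine function. There, a term $L_{k,A'}$ of another copy differs from them by
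\[
\Lambda\big(\ip{\xi_k}{A-A'}-\tfrac12|A-A'|^2\big)+O(1).
\]
This tends to $-\infty$ as $\Lambda\to\infty$, because $|A-A'|\ge9>2|\xi_k|$. Each copy thus carries its own crossing cycle. Further terms can be added with very negative $\alpha_k$.

These cycles cross the edges transversally, avoid the vertices and have $\mu\ne1$. They therefore persist under small changes of the data and of $\alpha$. Perturb the exponents in class S, or the directions in class V, to generic values. Then move $\alpha$ off the hyperplanes and multiply it by a large number. Theorem~\ref{main} gives $\lfloor m/4\rfloor$ limit cycles.

For Corollary~\ref{corpoly}, use all $A$ such that the four exponents $A+\xi_k$ lie in the triangle $i,j\ge0$, $i+j<n$. For large $n$ there are at least $cn^2$ of these. \qed

\section{Summary and outlook}\label{outlook}

For generic sums of exponentials, we have reduced the determination of all limit cycles to a finite construction with straight lines. Three facts make this possible. The error along a flight is bounded independently of its length. An orbit that slides into a vertex has at most one way out, and this is never a repelling edge. Finally, the contraction before a fold outweighs the expansion after it, however small the term that drives the slow flow.

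The theorem does not give a bound for all coefficients. Canard explosions and other bifurcations of limit cycles can occur only near the hyperplanes, and we do not bound the number of cycles there. Whether it is bounded in terms of $m$ alone remains open.

Nor does the theorem cover every model of interest. In class S we exclude edges parallel to an axis, and hence dense polynomials whose two components have independent weights. The two oscillators of \cite{JKSW} are not covered either: they have polynomial factors, and all their exponentials switch on the same line. We expect that the logarithmic corrections found there will be needed in any extension to such degenerate edges.

\end{document}
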